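\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact gap closings of the Hofstadter butterfly in a tunable optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an optical lattice in a magnetic field is tuned from the dimer to the honeycomb geometry, gaps of the Hofstadter butterfly close and reopen, and the bands exchange Chern numbers. For a general flux $p/q$, the critical hopping ratio has been known only for the central gap. We obtain the exact closing condition for all the other gaps, with three arbitrary hopping amplitudes, on both the honeycomb and the triangular lattice. The gaps form two alternating families, and the closings in each family are zeros of one explicit polynomial in the amplitudes. For odd $q$ this is the special polynomial of a discrete Painlev\'e III equation, and for even $q$ it is a Toeplitz determinant. The closing gap vanishes to the same order as the polynomial. Its Chern number therefore jumps by $\pm q$ if the polynomial changes sign, and is unchanged otherwise. We also find the energy of each closing. For the isotropic lattices, we show that all gaps except the central gap of the honeycomb are open whenever $q$ is odd or a multiple of four.
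\end{abstract}

\maketitle

\section{Introduction}

A particle hopping on a lattice in a magnetic field has a fractal spectrum \cite{Hofstadter}, and each gap of this spectrum carries a Chern number which fixes the Hall conductance \cite{TKNN}. Cold atom experiments provide both strong artificial fields \cite{Bloch,Ketterle} and lattices of adjustable geometry \cite{Tarruell}. A change of geometry can alter a Chern number only by closing a gap, so the gap closings are the boundaries of the topological phase diagram.

Y{\i}lmaz, \"Unal and Oktel \cite{YUO} followed the butterfly from the dimer to the honeycomb geometry, using a model with hopping $t_0$ inside the unit cell and $t_1$ between cells. They showed that at flux $p/q$ the central gap closes at $t_1/t_0=2^{-1/q}$, a condition also derived by Esaki \textit{et al.}\ \cite{Esaki}. They found numerically that many of the other $2q-2$ gaps close and reopen on the way. At flux $1/5$, for instance, this happens at $t_1/t_0=0.5$.

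Much less is known analytically about these other closings. On the rectangular lattice there are none \cite{Mouche,CEY}. On the honeycomb lattice, Sato, Tobe and Kohmoto \cite{Sato} inferred their existence from the two limits of strong anisotropy and located them numerically. Similar transitions occur with diagonal hopping and on the triangular lattice \cite{HK,BKS,YO}, and they are why the Chern numbers of these lattices do not follow the rule valid for the square lattice \cite{AKY,AEG}. Helffer, Kerdelhu\'e and Royo-Letelier \cite{HKR} proved that the bands of the isotropic lattices do not overlap, and found touching bands at flux $1/2$ (honeycomb) and $1/6$ (triangular). A recent preprint \cite{Cavicchioli} classifies the closed gaps of the extended Harper model at irrational flux, but leaves aside the touchings at rational flux, which are a different phenomenon. We know of no formula that locates them for general $p/q$.

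Here we derive such a formula. The gaps alternate between two types, and the closings of each type are given by a single determinant, Eq.~\eqref{tau}, in which the energy does not appear. The result holds for three independent amplitudes on both lattices. It also gives the energy of the closing, the order to which the gap vanishes, and the size of the jump in the Chern number. For odd $q$ the determinant turns out to be a polynomial introduced by Kajiwara \cite{Kajiwara} to construct rational solutions of a discrete Painlev\'e equation.

Section II defines the model and the two types of gaps. Section III brings the Schr\"odinger equation to a form symmetric in the three amplitudes, and Sec.~IV states and proves the closing condition. We apply it to the spectra in Sec.~V and to the Chern numbers in Sec.~VI. Section VII summarizes the results.

\section{THE MODEL}

Let the flux per unit cell be $\Phi=p/q$ in lowest terms, and put $\omega=e^{2\pi i\Phi}$. We assume $q\geq3$, since smaller $q$ leads to matrices of size at most two. At fixed Bloch momentum the magnetic translations are $q\times q$ unitary matrices with $UV=\omega VU$. The honeycomb Hamiltonian is
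\begin{equation}
{\cal H}=-\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad D=t_0+t_1U+t_2V.
\end{equation}
The amplitudes are positive, and we call the largest one $t_0$. The lattice of Ref.~\cite{YUO} has $t_1=t_2$. The energies obey $\epsilon^2=\Sigma+\lambda$, where $\Sigma=t_0^2+t_1^2+t_2^2$ and $\lambda$ is an eigenvalue of
\begin{equation}
J=t_0t_1U+t_0t_2V+\eta\,t_1t_2U^\dagger V+\mathrm{h.c.}
\end{equation}
with $\eta=1$. Each gap of $J$ corresponds to a mirror pair of noncentral gaps of ${\cal H}$.

For $\eta=e^{i\pi\Phi}$, the same matrix $J$ describes the triangular lattice in a uniform field, with arbitrary positive amplitudes $t_0t_1$, $t_0t_2$ and $t_1t_2$. We treat the two lattices together by writing
\begin{equation}
\rho=\frac{\eta^2}{\omega}=\omega^{-\ell},\qquad
\ell=\begin{cases}1&\text{honeycomb},\\0&\text{triangular}.\end{cases}
\end{equation}

In both cases $\eta^q=\pm1$. Define $e^{i\theta_1}=\eta^q\det U$ and $e^{i\theta_2}=\eta^q\det V$. The magnetic Brillouin zone covers the torus of these angles $q$ times. The secular determinant is invariant under $U\to\omega U$ and $V\to\omega V$, so its only momentum-dependent terms are the determinants of the six hopping terms. This is the Chambers relation \cite{Chambers,BKS,HKR},
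\begin{align}
\det(J-\lambda)&=P(\lambda)+\eta^qf(\theta),\label{chambers}\\
f(\theta)&=\left|t_0^q+t_1^qe^{i\theta_1}+t_2^qe^{i\theta_2}\right|^2.\nonumber
\end{align}

The roots of Eq.~\eqref{chambers} are real for the whole range of $f$. They must then be simple inside this range and at most double at its ends. Hence the eigenvalues are monotonic in $f$, in alternating directions, and the bands do not overlap. Both edges of a gap lie at the same extremum of $f$. We say that the gap is of type $+$ if this is the maximum and of type $-$ if it is the minimum.

For the honeycomb lattice $|\det D|^2=f$. The central gap is thus closed exactly when
\begin{equation}
t_0^q\leq t_1^q+t_2^q,\label{dirac}
\end{equation}
which for $t_1=t_2$ is the condition of Refs.~\cite{Esaki,YUO}. The $j$th gap from the center is of type $+$ for odd $j$ and of type $-$ for even $j$.

On either lattice, no gap of $J$ of type $-$ can close while Eq.~\eqref{dirac} holds. To see this, take $V=\mathrm{diag}(z\omega^j)$ with $|z|=1$, and delete the last row and column of $J-\lambda$. The remaining matrix is tridiagonal, with diagonal entries $2t_0t_2\,\mathrm{Re}(z\omega^j)-\lambda$. The products of its opposite off-diagonal entries are independent of $\theta_1$ and have degree one in $z^{\pm1}$. Its determinant ${\cal D}(z)$ is therefore a trigonometric polynomial of degree exactly $q-1$, with at most $2q-2$ zeros counted with multiplicity.

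Suppose that $\lambda$ is a double eigenvalue where $f=0$. Then ${\cal D}$ vanishes at the $q$ values of $z$ belonging to each such $\theta_2$. If Eq.~\eqref{dirac} is strict, there are two values of $\theta_2$, which gives $2q$ zeros. If it is an equality, $f=O(\kappa^4)$ along the line $\theta=(\pi+t_2^q\kappa,\pi-t_1^q\kappa)$. By Eq.~\eqref{chambers} two eigenvalues of the Hermitian matrix $J-\lambda$ are then $O(\kappa^2)$, and so are all its cofactors. This gives $q$ double zeros. Both cases exceed the bound.

\section{THE TIGHT-BINDING SOLUTION}

Fix a type $\sigma=\pm$, and put $(\sigma_0,\sigma_1,\sigma_2)=(+,\sigma,\sigma)$ and $\gamma_i=\sigma_it_i^q$. Let $S_1,S_2,S_3$ be the elementary symmetric functions of the $\gamma_i$. By the last argument we may assume
\begin{equation}
S_1=t_0^q+\sigma(t_1^q+t_2^q)>0.\label{S1}
\end{equation}
Then no sum $\gamma_i+\gamma_j$ vanishes, and the edges of the gaps of type $\sigma$ lie at $e^{i\theta_1}=e^{i\theta_2}=\sigma$. We work at this momentum. A gap of type $\sigma$ is closed exactly when $J$ has a double eigenvalue there.

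With $u=t_1U/(\eta t_0)$ and $v=\eta t_2V/t_0$ we have
\begin{align}
J={}&t_0^2(\eta u+\eta^{-1}v)+\eta^{-1}t_1^2u^{-1}(1+v)\nonumber\\
&+\eta\,t_2^2v^{-1}(1+u).\label{Juv}
\end{align}
We now change variables by two steps of the pentagon recursion associated with the quantum dilogarithm \cite{FK},
\begin{equation}
Y=u^{-1}(1+v),\qquad Z=v^{-1}(1+Y).
\end{equation}
These obey $YZ=\omega ZY$. Any $q\times q$ matrix $K$ similar to $\omega K$ has $\det(1+K)=1+\det K$ and $K^q=-\det(-K)$. From $\det u=\gamma_1/\gamma_0$ and $\det v=\gamma_2/\gamma_0$ we thus find
\begin{equation}
\det Y=\frac{\gamma_0+\gamma_2}{\gamma_1},\qquad
\det Z=\frac{\gamma_0S_1}{\gamma_1\gamma_2},
\end{equation}
so both matrices are invertible. The relations $vZ=1+Y$, $uY=1+v$ and $uvZ=1+u+v$ give in turn
\begin{align}
v&=Z^{-1}(1+\omega^{-1}Y),\nonumber\\
u&=(1+Z^{-1})Y^{-1}+\omega^{-1}Z^{-1},\label{inverse}\\
v^{-1}(1+u)&=(1+Z)Y^{-1}.\nonumber
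\end{align}
Finally, let $X=-Z/t_0^2$ and $T=-\omega^{-1}Y(1-t_1^2X)$. Then $TX=\omega XT$, and the same determinant rules give
\begin{equation}
X^q=-\frac{S_1}{S_3},\qquad T^q=\Lambda\equiv1-\frac{S_1S_2}{S_3}.\label{center}
\end{equation}
Here $\Lambda=-\prod_{i<j}(\gamma_i+\gamma_j)/S_3$ is nonzero. Inserting Eq.~\eqref{inverse} into Eq.~\eqref{Juv}, we obtain
\begin{equation}
\eta X(J-\lambda)=T-b(X)+\rho\,d(X)\,T^{-1},
\end{equation}
where
\begin{equation}
b(X)=1+\rho+\eta\lambda X,\qquad d(X)=\prod_{i=0}^2(1-t_i^2X).
\end{equation}

The eigenvalues of $X$ are $X_j=\omega^jX_0$. If $e_0$ is an eigenvector for $X_0$, then $T^{-j}e_0$ is one for $X_j$. In this basis the Schr\"odinger equation reads
\begin{equation}
y_{j+1}-b(X_j)y_j+\rho\,d(X_j)y_{j-1}=0,\quad y_{j+q}=\Lambda y_j.\label{rec}
\end{equation}
From now on $X$ denotes a scalar variable. The transfer matrices over one step and one period are
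\begin{equation}
A(X)=\begin{pmatrix}b&-\rho d\\1&0\end{pmatrix},\quad
M(X)=A(\omega^{q-1}X)\cdots A(X).
\end{equation}
Equation \eqref{rec} has two independent solutions exactly when $M(X_j)$ is $\Lambda$ times the identity for every $j$.

\section{THE GAP CLOSINGS}

\begin{table*}
\caption{Definitions used in the closing condition (upper part) and in its proof (lower part). Here $\ell=1$ for the honeycomb lattice and $\ell=0$ for the triangular lattice.}\label{defs}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & $q$ odd & $q$ even\\ \hline
$\zeta$ & $\omega^{(q+1)/2}$ & $\omega$\\
$N$ & $q-2\ell$ & $q/2-\ell$\\
$n$ & $(N-1)/2$ & $\lfloor N/2\rfloor+(1+\sigma)/2$\\
$\Pi_k$ & $t_0^k+(\sigma t_1)^k+(\sigma t_2)^k$ & $t_0^{2k}+\sigma t_1^{2k}+\sigma t_2^{2k}$\\
$c_k$ & $\Pi_k/(1-\zeta^k)$ & $\Pi_k/(1+\zeta^k)$\\ \hline
$X$ & $x^2$ & $x$\\
$\xi$ & $x^q$ & $x^{q/2}$\\
$g_\pm(x)$ & $\prod_i(1\mp\sigma_it_ix)$ & $\prod_{i:\,\sigma_i=\pm}(1-t_i^2x)$\\
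$Q^{[1]}_\pm(x)$ & $Q_\pm(\zeta x)$ & $Q_\mp(\zeta x)$\\
$G(x)$ & $F(x)/F(-x)$ & $F(x)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

With the quantities in the upper part of Table~\ref{defs}, define
\begin{equation}
F(x)=\sum_{k\geq0}F_kx^k=\exp\sum_{k=1}^{N-1}\frac{c_k}{k}x^k,\label{F}
\end{equation}
and set $F_k=0$ for $k<0$. The denominators of these $c_k$ are nonzero. Let
\begin{equation}
\tau_\sigma(t_0,t_1,t_2)=
\begin{cases}
\det\,[F_{2i-j}]_{i,j=1}^n,& q\text{ odd},\\[2pt]
\det\,[F_{N-n+i-j}]_{i,j=1}^n,& q\text{ even},
\end{cases}\label{tau}
\end{equation}
where an empty determinant equals one. Our main result is the following.

\textit{A gap of $J$ of type $\sigma$ is closed if and only if Eq.~\eqref{S1} holds and $\tau_\sigma=0$. In that case exactly one gap of this type is closed, at the value of $\lambda$ given by Eq.~\eqref{energy}. Along any real-analytic path of the amplitudes through such a point, the width of this gap vanishes to the same order as $\tau_\sigma$.}

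To prove all three statements at once, we take a path $t_i(s)$ that satisfies Eq.~\eqref{S1} and calculate with power series in $s$ modulo $s^m$. A quantity is then invertible if it is nonzero at $s=0$, and vectors are called independent if they are so at $s=0$. The case $m=1$ locates the closings. Since $J$ is Hermitian, it has an analytic eigenbasis \cite{Kato}. In this basis one sees that two eigenvalues agree modulo $s^m$ exactly when Eq.~\eqref{rec} has two independent solutions modulo $s^m$ for some $\lambda(s)$.

We use the variable $x$ of Table~\ref{defs}, in terms of which
\begin{equation}
\xi^2=X^q,\qquad \xi=X^\ell x^N,\qquad g_+g_-=d.
\end{equation}
A bar denotes the substitution $x\to\zeta x$, which sends $X$ to $\omega X$. The table also defines an operation $[1]$ on any pair of functions, and $[j]$ is its $j$th iterate.

Put $n_\pm=\lfloor(N-\deg g_\mp)/2\rfloor$. Then $n_+=n-1$, and $n_++n_-$ equals $N-3$ for odd $q$ and $N-2$ for even $q$. We call a pair of polynomials $Q_\pm(x)$ admissible if $\deg Q_\pm\leq n_\pm$ and, for odd $q$, $Q_-(x)=Q_+(-x)$. Its discrete Wronskian
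\begin{equation}
W=g_+Q_+^{[1]}Q_--g_-Q_-^{[1]}Q_+
\end{equation}
has degree at most $N$. We show that a double eigenvalue and a zero of $\tau_\sigma$ are each equivalent to the existence of an admissible pair with
\begin{equation}
W=Cx^N,\qquad Q_\pm(0)=1,\qquad C\text{ invertible}.\label{QQ}
\end{equation}
Polynomial solutions of difference equations entered the Hofstadter problem through the Bethe ansatz \cite{WZ}. The link between a monomial Wronskian and a Pad\'e problem is borrowed from the Pad\'e method for Painlev\'e equations \cite{Yamada,Nagao}.

\textit{A double eigenvalue implies Eq.~\eqref{QQ}.} In the entries of $M$, a factor $b$ of degree one occupies one site and a factor $d$ of degree three occupies two. The diagonal entries therefore have degree at most $3q/2$ in $X$, and $M_{21}$ has degree at most $3(q-1)/2$. The trace is invariant under $X\to\omega X$, so it is linear in $X^q$. It equals $1+\rho^q=2$ at $X=0$ and $2\Lambda$ at $X_0$, and is thus $2(1+S_2X^q)$. The traceless part vanishes at every $X_j$. Hence
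\begin{equation}
M=1+S_2X^q-(S_1+S_3X^q)L,\quad
L=\begin{pmatrix}\alpha&\beta\\ \nu&-\alpha\end{pmatrix},\label{ML}
\end{equation}
where $L$ is a polynomial in $X$ with $\deg\alpha\leq q/2$ and $\deg\nu\leq(q-3)/2$.

We have $\det M=\prod_i(1-\gamma_i^2X^q)$ and
\begin{equation}
\prod_i(1\mp\gamma_i\xi)=1+S_2X^q\mp(S_1+S_3X^q)\xi,\label{mult}
\end{equation}
so $\det L=-X^q$. Also $\bar MA=AM$, which implies $\bar LA=AL$. The second row of this identity and the value of $\det L$ give $\beta=-\rho d\bar\nu$ and
\begin{equation}
\alpha+\bar\alpha=b\bar\nu,\qquad \alpha^2-\xi^2=\rho\,d\,\nu\bar\nu.\label{pell}
\end{equation}

We next fix the behavior at $X=0$. If $\ell=1$, $A(0)$ has the distinct eigenvalues $1$ and $\rho$, so $M(0)=1$ and $L(0)=0$. Thus $X^\ell$ divides $L$ on both lattices. At $s=0$, let $L_kX^k$ be the lowest nonzero term of $L$. The value of $\det L$ shows that $\ell\leq k\leq q/2$. The relation $\omega^kL_k=A(0)L_kA(0)^{-1}$ requires $\omega^k\in\{1,\rho,\rho^{-1}\}$. As $q\geq3$, this leaves $k=\ell$. The coefficients of $X^\ell$ obey $\beta_\ell=-\nu_\ell$ and $\alpha_\ell^2=\nu_\ell^2$, so $\alpha_\ell$ and $\nu_\ell$ are both invertible.

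Now put $w=1/x$. Then $a=\alpha/\xi$ is a polynomial in $w$ of degree $N$, with leading coefficient $\alpha_\ell$. Let $R=\nu/(\nu_\ell X^\ell)$, which has degree at most $n_++n_-$ in $x$. A hat will denote the monic polynomial in $w$ obtained by reversing the coefficients, for example $\hat R=w^{n_++n_-}R(1/w)$. The second of Eqs.~\eqref{pell} becomes
\begin{equation}
(a+1)(a-1)=\alpha_\ell^2\,w^e\,\hat g_+\hat g_-\hat R\,\hat{\bar R},\label{pellw}
\end{equation}
with $e=0$ for odd $q$ and $e=1$ for even $q$.

First set $s=0$. At every root of the right side, $a$ is either $+1$ or $-1$. Write $\hat R=\hat Q_+\hat Q_-$, where the monic factor $\hat Q_\pm$ collects the roots with $a=\pm1$, and let $Q_\pm(x)$ be its reversal. We claim that $a=\mp1$ at the roots of $\hat Q^{[1]}_\pm$ and of $\hat g_\pm$.

At a root of $\bar R$, the first of Eqs.~\eqref{pell} gives $\alpha=-\bar\alpha$. For odd $q$ we have $\bar\xi=\xi$ and so $a=-\bar a$. For even $q$ we have $\bar\xi=-\xi$ and so $a=\bar a$. In both cases this is the claim for $\hat Q^{[1]}_\pm$. The point $w=0$ is no exception: for odd $q$ it is not a root, because $a$ is odd, and for even $q$ the equality $a=\bar a$ is trivial there.

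At a root of $g_\pm$ we have $\xi=\pm1/\gamma_i$ for some $i$, so Eq.~\eqref{mult} vanishes. Since $d=0$, the second column of $A$ is zero and $M_{22}=0$. Equation \eqref{ML} then gives $(S_1+S_3/\gamma_i^2)(\alpha\pm\xi)=0$. The first factor equals $\gamma_i^{-1}\prod_{j\neq i}(\gamma_i+\gamma_j)\neq0$, and the claim follows.

Sorting the roots in Eq.~\eqref{pellw}, we arrive at
\begin{equation}
a\pm1=\alpha_\ell\,w^{e_\pm}\hat g_\pm\hat Q_\pm^{[1]}\hat Q_\mp,\qquad e_++e_-=e.\label{factor}
\end{equation}
For odd $q$, $R$ is even and $a$ is odd, so $Q_-(x)=Q_+(-x)$.

These statements extend to all $m$ by Hensel's lemma: a factorization of a monic polynomial into coprime monic factors at $s=0$ has exactly one continuation modulo $s^m$. Existence defines $\hat Q_\pm$, and uniqueness gives Eq.~\eqref{factor} and the symmetry for odd $q$. Comparing degrees in Eq.~\eqref{factor} shows that $\deg\hat Q_\pm=n_\pm$, so the pair is admissible. We multiply its two cases by $x^N$ and subtract. The result is Eq.~\eqref{QQ} with $C=2/\alpha_\ell$.

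The pair $Q_\pm$ determines $\alpha$ and $\nu$ up to constant factors. By Eq.~\eqref{pell} it determines $b$ up to a factor, and this factor is fixed by $b(0)=1+\rho\neq0$. Different double eigenvalues therefore give different pairs.

\textit{Equation \eqref{QQ} implies a double eigenvalue.} For $j\geq-1$ define
\begin{equation}
y_j^\pm=g_\pm\,g_\pm^{[1]}\cdots g_\pm^{[j]}\,Q_\pm^{[j+1]},
\end{equation}
so that $y^\pm_{-1}=Q_\pm$, and let $[j,k]=y_j^+y_k^--y_j^-y_k^+$. Then $[0,-1]=W$. Moreover $[1,0]=\rho\,d\,W$, because $\zeta^N=\rho$ for odd $q$ and $-\zeta^N=\rho$ for even $q$. The linear relation among three vectors in a plane reads
\begin{equation}
Wy_1^\pm-[1,-1]\,y_0^\pm+\rho\,d\,Wy_{-1}^\pm=0.\label{plucker}
\end{equation}

Since $y_0^\pm=1$ at $x=0$, the monomial $W$ divides $[1,-1]$. For odd $q$, $[1,-1]$ is an odd polynomial of degree at most $N+3$. For even $q$, its degree is at most $3+n_++n_-=N+1$. In both cases the quotient is linear in $X$, and Eq.~\eqref{plucker} shows that it equals $1+\rho$ at $X=0$. The quotient is thus $b(X)$ for some $\lambda$, namely
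\begin{equation}
1+\rho+\eta\lambda X=\frac{g_+^{[1]}Q_+^{[2]}+\rho\,g_-Q_+}{Q_+^{[1]}}.\label{energy}
\end{equation}

We cancel $W$ in Eq.~\eqref{plucker}, apply the operation $[j]$, and evaluate at a point $x$ with $X=X_0$. This shows that both $y_j^+$ and $y_j^-$ obey the recursion in Eq.~\eqref{rec}. Over one period they are multiplied by
\begin{equation}
\prod_{j=0}^{q-1}g_\pm^{[j]}=\prod_i(1\mp\gamma_i\xi),
\end{equation}
which equals $\Lambda$ for both signs by Eqs.~\eqref{center} and \eqref{mult}. The two solutions are independent because $W$ is invertible at this point. Hence $\lambda$ is a double eigenvalue.

\textit{Equation \eqref{QQ} is solvable exactly when $\tau_\sigma=0$.} Consider the Pad\'e problem
\begin{equation}
Q_-\equiv GQ_+\pmod{x^N}\label{pade}
\end{equation}
for an admissible pair. For odd $q$ it says that the coefficients of $x,x^3,\dots,x^{2n-1}$ in $FQ_+$ vanish. For even $q$ it fixes $Q_-$ and says that the coefficients of $x^{N-n},\dots,x^{N-1}$ in $FQ_+$ vanish. In each case we have $n$ linear equations for the $n$ coefficients of $Q_+$, and their determinant is $\tau_\sigma$.

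Taking logarithms in Eq.~\eqref{F} shows that, modulo $x^N$, $g_-\bar G\equiv g_+G$ for odd $q$ and $g_+G\bar G\equiv g_-$ for even $q$. It follows that for any pair, and any $k\leq N$,
\begin{equation}
Q_-\equiv GQ_+\ \Longrightarrow\ W\equiv0\pmod{x^k}.\label{implies}
\end{equation}

Suppose that Eq.~\eqref{QQ} holds, and write $Q_-=rGQ_+$ with $r(0)=1$. Then $W\equiv0$ modulo $x^N$ means $r\equiv\bar r$ for odd $q$ and $r\bar r\equiv1$ for even $q$. A lowest term $r_kx^k$ of $r-1$ with $k<N$ would obey $(1-\zeta^k)r_k=0$ or $(1+\zeta^k)r_k=0$, respectively, which is impossible. So Eq.~\eqref{pade} has a solution with $Q_+(0)=1$, and $\tau_\sigma=0$.

Conversely, let $\tau_\sigma=0$, and take any nonzero solution of Eq.~\eqref{pade} at $s=0$. Its Wronskian is nonzero. Indeed, for odd $q$ the leading coefficients of its two terms add, and for even $q$ their degrees have opposite parity unless one term is absent. By Eq.~\eqref{implies} and the degree bound, $W=Cx^N$ with $C\neq0$. If $Q_+(0)$ were zero, we could divide both polynomials by $x$ and use Eq.~\eqref{implies} with $k=N-1$. This would give $W=O(x^{N+1})$, a contradiction.

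Every nonzero solution thus has $Q_+(0)\neq0$, and the solution is unique up to scale. The matrix in Eq.~\eqref{tau} has rank $n-1$ at $s=0$, so some column of its adjugate is nonzero there. This column solves Eq.~\eqref{pade} modulo $s^m$, and after normalization it solves Eq.~\eqref{QQ}.

We have shown that two eigenvalues agree modulo $s^m$ exactly when $\tau_\sigma$ vanishes modulo $s^m$. Since the pair $Q_\pm$ is unique, so is the double eigenvalue. This completes the proof.

\section{THE ENERGY SPECTRA}

By the Jacobi-Trudi formula \cite{Macdonald}, $\tau_\sigma$ is a Schur function $s_\mu$ with power sums $c_k$. The diagram $\mu$ is the staircase $(n,n-1,\dots,1)$ for odd $q$, and the rectangle with $n$ rows and $N-n$ columns for even $q$.

For odd $q$, multiplying $F$ by an even series with constant term one amounts to row operations, so only the $c_k$ with odd $k$ matter. Up to such a factor and a rescaling of $x$, the relevant part of $F$ is the generating function in Theorem 4 of Ref.~\cite{Kajiwara}, with base $\zeta$. Hence $\tau_\sigma$ is proportional to the Painlev\'e polynomial $\phi_n(\sigma t_1/t_0,\sigma t_2/t_0)$ of that work.

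The $c_k$ that matter are real multiples of $(i\zeta^{-1/2})^k$ for odd $q$ and of $\zeta^{-k/2}$ for even $q$. By homogeneity, $\tau_\sigma$ is a real polynomial times a constant phase, which we drop when speaking of its sign.

\begin{table*}
\caption{All noncentral closings of the honeycomb lattice for $3\leq q\leq8$, with $c=\zeta+\zeta^{-1}$. The last two columns give the roots with $t_1=t_2\leq t_0$ at $\Phi=1/q$.}\label{small}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q$ & Condition, together with Eq.~\eqref{S1} & $t_1/t_0$, type $+$ & $t_1/t_0$, type $-$\\ \hline
$3,4$ & never satisfied & none & none\\
$5$ & $\sigma=-$ and $t_0=t_1+t_2$ & none & $1/2$\\
$6$ & $\sigma=-$ and $t_0^2=t_1^2+t_2^2$ & none & $1/\sqrt2$\\
$7$ & $(1+c)\Pi_1^3+(2-c)\Pi_3=0$ & $0.367$ & $0.806$\\
$8$ & $c\,\Pi_1^2-\sigma(2+c)\Pi_2=0$ & $0.620$ & $0.860$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{small} lists the conditions for the smallest denominators. For $q=5$, the ratio $0.5$ found in Ref.~\cite{YUO} is exact and does not depend on $p$. Here $Q_\pm=1$, and Eq.~\eqref{energy} places the touching at
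\begin{equation}
\epsilon^2=\Sigma\,(1-\cos2\pi\Phi).
\end{equation}
For $q=6$ it gives $\epsilon=\pm t_0$.

On the triangular lattice with $q=6$ we find
\begin{equation}
\tau_+\propto3\Pi_2-\Pi_1^2=\sum_{i<j}(t_i^2-t_j^2)^2.\label{six}
\end{equation}
This vanishes only at the isotropic point. For $t_i=1$ and $\Phi=1/6$ we have $Q_-=1$ and $Q_+=1-3x/(1+\omega)$, and Eq.~\eqref{energy} gives $\lambda=-\sqrt3$. This is the touching found in Ref.~\cite{HKR}, and Eq.~\eqref{six} shows that any anisotropy removes it.

For general $q$ we use the hook formula (Ref.~\cite{Macdonald}, Sec.~I.3, Example 3). For the power sums $(1-\mathsf a^k)/(1-\mathsf b^k)$ it states that
\begin{equation}
s_\mu=\prod_{(i,j)\in\mu}\mathsf b^{\,i-1}\,
\frac{1-\mathsf a\,\mathsf b^{\,j-i}}{1-\mathsf b^{\,h_{ij}}},\label{hook}
\end{equation}
where $h_{ij}$ is the hook length of the box $(i,j)$. The dimer limit $(t_0,t_1,t_2)=(1,0,0)$ has this form, with $(\mathsf a,\mathsf b)=(0,\zeta)$ for odd $q$ and $(\omega,\omega^2)$ for even $q$. All hooks are shorter than $N$, and no factor vanishes. Thus $\tau_\sigma(1,0,0)\neq0$, and the path $t_1=t_2$ contains only finitely many noncentral closings.

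We now show that \textit{all gaps of $J$ are open at $t_0=t_1=t_2$ if $q$ is odd or a multiple of four.} The isotropic honeycomb spectrum then consists of exactly $2q-1$ intervals, and the triangular one of exactly $q$. The gaps of type $-$ are open because Eq.~\eqref{dirac} holds, so we need only show that $\tau_+(1,1,1)\neq0$.

Let $q$ be odd. Since $\prod_{k=1}^{q-1}(1-\zeta^k)=q$, every $1-\zeta^k$ with $0<k<q$ is invertible in the ring $\mathbb Z[\zeta,1/q]$. The series $F$ is a product of three factors, one for each amplitude, whose coefficients below order $N$ are given by the one-row case of Eq.~\eqref{hook}. The polynomial $\tau_+$ therefore has coefficients in this ring. As only odd power sums matter,
\begin{equation}
\tau_+(1,1,1)\equiv\tau_+(1,1,-1)=\tau_+(1,0,0)\pmod 2.
\end{equation}
The last number is invertible by Eq.~\eqref{hook}, while $2$ is not. So $\tau_+(1,1,1)\neq0$.

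Let $q$ be a multiple of four. The value $\tau_+(1,1,1)$ is a rational function of $\omega$ with rational coefficients, so it vanishes at all primitive $q$th roots of unity or at none. We may thus choose $\omega=-e^{i\delta}$ with $\delta=2\pi/q$. The Littlewood-Richardson rule expands $\tau_+(1,1,1)$ as a nonempty sum, with positive coefficients, of products $s_{\mu_0}s_{\mu_1}s_{\mu_2}$. The three diagrams lie inside the rectangle, and their total number of boxes is fixed. Using Eq.~\eqref{hook} and $\sum h_{ij}=\sum(i+j-1)$, each factor is
\begin{equation}
s_{\mu_k}=\left(e^{i(\pi-\delta)/2}\right)^{|\mu_k|}
\prod_{(i,j)\in\mu_k}\frac{\cos[(j-i+\frac12)\delta]}{\sin(h_{ij}\delta)}.
\end{equation}
The rectangle has $q/4-1$ columns and at most $q/4+1$ rows. Hence $|j-i+\frac12|<q/4$ and $h_{ij}<q/2$, and every cosine and sine is positive. All terms of the sum have the same phase, so it cannot vanish.

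The example in Eq.~\eqref{six} shows that some restriction on $q$ is needed. For $q=10,14,18,\dots$, the determinant decides each case, but we have no argument covering all of them.

\section{CHERN NUMBERS}

Consider an analytic path on which Eq.~\eqref{S1} holds and $\tau_\sigma$ has a zero of order $m$ at $s=0$. The gap closes at $q$ points of the magnetic Brillouin zone. Near one of them, let $\kappa$ be the deviation of $\theta$ from the extremum of $f$. The traceless part of the effective two-band Hamiltonian is given by a real analytic three-vector $\vec h(\kappa,s)$, and the level splitting is $2|\vec h|$. This point changes the Chern number by the degree of $\vec h/|\vec h|$ on a small sphere around it \cite{Simon,Oshikawa}.

Section IV shows that $|\vec h(0,s)|$ is of exact order $|s|^m$. Both gap edges lie between the two eigenvalues at $\kappa$, so $|\vec h(\kappa,s)|\geq|\vec h(0,s)|$. If $\lambda(\kappa)$ is one of these two eigenvalues, the same fact and Eq.~\eqref{chambers} give
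\begin{equation}
|f(\kappa)-f(0)|=\left|\det[J(0)-\lambda(\kappa)]\right|\leq\mathrm{const}\,|\vec h|^2,
\end{equation}
where the argument $0$ refers to $\kappa$. The Hessian of $f$ has determinant $4S_1S_3>0$, so the left side is of order $|\kappa|^2$. Together these bounds give $|\vec h|\geq\mathrm{const}\,(|\kappa|+|s|^m)$ with a positive constant.

In the Taylor expansion
\begin{equation}
\vec h=\kappa_1\vec v_1+\kappa_2\vec v_2+s^m\vec v_3+o(|\kappa|+|s|^m),
\end{equation}
the three vectors must therefore be linearly independent, and the remainder does not affect the degree. The degree is $\pm1$ for odd $m$ and zero for even $m$. The $q$ points contribute equally, as they are related by momentum shifts and constant unitary transformations.

Thus \textit{the Chern number of the closing gap jumps by $\pm q$ if $\tau_\sigma$ changes sign, and is unchanged otherwise.} The second case occurs in Eq.~\eqref{six}. On the honeycomb lattice $\epsilon\neq0$ at the closing, because $\det D=S_1$. An eigenvector $\psi$ of $J$ gives the eigenvector $(\psi,-D\psi/\epsilon)$ of ${\cal H}$, so the statement holds for each of the two mirror gaps.

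The roots in Table~\ref{small} are simple. On the way from the dimer to the honeycomb limit, the lower half of the spectrum therefore has one Chern number transfer at each of the fluxes $1/5$, $2/5$ and $1/6$, always of type $-$. At flux $1/7$ it has one of each type. This agrees with the Chern numbers computed by Agazzi, Eckmann and Graf \cite{AEG}. Counted from the bottom, the gaps that depart from the square lattice values in their Table 1 are the third at $1/5$, the first at $2/5$, the fourth at $1/6$, and the fourth and fifth at $1/7$.

The central gap also restricts the other transitions. By Sec.~II, once $t_1/t_0$ reaches $2^{-1/q}$ no gap at an even distance from the center can close. From this point on, all these gaps already have the Chern numbers of the ideal honeycomb lattice.

\section{CONCLUSION}

We have determined where the gaps of the anisotropic honeycomb and triangular Hofstadter models close at rational flux. The known condition for the central gap of the honeycomb lattice is completed by two polynomials, $\tau_+$ and $\tau_-$, which govern all the other gaps. Subject to Eq.~\eqref{S1}, their zeros are the band touchings and their sign changes are the Chern number transfers. At most one gap of each type closes at a time, apart from its mirror image on the honeycomb lattice, and its energy follows from a linear problem.

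For an adjustable optical lattice, these results give the hopping ratio and the Fermi energy at which each transition should be sought. The simplest ones occur at $t_1/t_0=1/2$ for $q=5$ and at $t_1/t_0=1/\sqrt2$ for $q=6$. Hopping beyond nearest neighbors lies outside our model and will in general shift these values. We have not found a general formula for the number of real zeros of $\tau_\sigma$, or for the sign of each jump.

\end{document}
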